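\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ED}{\mathcal{E}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ups}{\upsilon}
\newcommand{\emp}{\varnothing}

\title[Hook bounds for skew shapes]
{A short proof of the hook bounds for standard Young tableaux of skew shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morales, Pak and Panova bounded the number of standard Young tableaux of a skew
shape from both sides by hook products, and used this to estimate the number of
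tableaux of a thick ribbon. Their proof rests on Naruse's hook-length formula.
We prove both results from the definitions, obtaining Naruse's formula on the way.
The argument is an induction on the outer shape, driven by one commutation
relation between adding and removing a square.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The \emph{hook-length formula} of Frame, Robinson and Thrall~\cite{FRT} expresses
the number $f^\la$ of standard Young tableaux of shape~$\la$ as $|\la|!$ divided
by the product of the hook-lengths
$$
h(i,j)\,=\,\la_i-i+\la'_j-j+1 .
$$
For a skew shape $\la/\mu$ with $n$ squares one can form the same quotient,
still measuring hooks in~$\la$:
$$
F(\la/\mu)\,:=\,\frac{n!}{\prod_{u\in\la/\mu}h(u)}\,.
$$
In general this differs from the number $f^{\la/\mu}$ of standard tableaux.
Morales, Pak and Panova showed that the discrepancy is controlled by the number
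$\xi(\la/\mu)$ of \emph{excited diagrams}, defined in~\S\ref{ss:excited}.

\begin{theorem}[{\cite[Thm.~3.3]{MPP3}}]\label{t:main}
For all partitions $\mu\subseteq\la$,
\begin{equation}\label{eq:main}\tag{$\ast$}
F(\la/\mu)\,\le\,f^{\la/\mu}\,\le\,\xi(\la/\mu)\,F(\la/\mu).
\end{equation}
\end{theorem}

This is the main tool of~\cite{MPP3}. Its headline application concerns
\emph{thick ribbons}, which are differences of two staircases
$\de_m=(m-1,m-2,\ldots,1)$.

\begin{theorem}[{\cite[Thm.~1.1]{MPP3}}]\label{t:ribbons}
Put $\ups_k=\de_{2k}/\de_k$ and $n=|\ups_k|=k(3k-1)/2$. As $k\to\infty$,
$$
\frac16-\frac32\log 2+\frac12\log 3+o(1)\,\le\,
\frac1n\Bigl(\log f^{\ups_k}-\frac12\,n\log n\Bigr)\,\le\,
\frac16-\frac72\log 2+2\log 3+o(1).
$$
\end{theorem}

In this paper we prove both theorems, using no outside result other than
Stirling's formula. The shape $\la/\mu$ need not be connected.

In~\cite{MPP3}, the inequalities~\eqref{eq:main} are deduced in a few lines from
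\emph{Naruse's formula}~\cite{Nar}, which writes $f^{\la/\mu}$ as a sum over
excited diagrams. All the difficulty lies in that formula. It has been proved
by equivariant Schubert calculus~\cite{Nar,NO}, by factorial Schur functions and
the Hillman--Grassl correspondence~\cite{MPP1}, by reduction to border
strips~\cite{MPP2}, by a bumping algorithm~\cite{Kon}, by determinants for flagged
tableaux~\cite{GKMK}, and by contour integrals or the Yang--Baxter
equation~\cite{PP}.

Like several of these proofs, ours goes through the \emph{Chevalley recursion},
which adds a square to the inner shape. The simplification is in how this
recursion is verified. We fix the hook-lengths and let the outer shape grow from
$\emp$ to~$\la$. Each new square $c$ acts on the sum over excited diagrams by an
operator $1+h(c)\,S$, where $S$ removes a square from the diagonal of~$c$, and a
three-line computation shows that this operator carries the recursion from one
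outer shape to the next. We need no determinants, symmetric functions, insertion
algorithms or vertex models, and no description of excited diagrams beyond their
definition. See Section~\ref{s:fin} for the origins of the ingredients and for
the closest earlier proofs.

Section~\ref{s:def} contains the definitions and the corner recursion for excited
diagrams. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}, and
Theorem~\ref{t:ribbons} in Section~\ref{s:ribbons}.

\section{Excited diagrams}\label{s:def}

\subsection{Notation}\label{ss:not}
Partitions are identified with their Young diagrams, drawn in matrix coordinates.
The square $(i,j)$ lies on \emph{diagonal} $j-i$. A \emph{corner} of $\al$ is a
square whose removal leaves a partition. Write $\al^{+d}$ and $\al^{-d}$ for the
partitions obtained from $\al$ by adding, respectively removing, one square on
diagonal~$d$. Each is unique if it exists, and a term containing one that does
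not exist is read as zero.

The partition $\la$ is fixed in Sections~\ref{s:def} and~\ref{s:proof}, and
\emph{hook-lengths are always taken in}~$\la$. For a set of squares
$D\subseteq\la$, let $H(D):=\prod_{u\in D}h(u)$.

\subsection{Excited moves and the corner recursion}\label{ss:excited}
Let $D$ be a finite set of squares in the positive quadrant. An \emph{excited move}
replaces $(i,j)\in D$ by $(i+1,j+1)$. It is allowed when none of $(i+1,j)$,
$(i,j+1)$, $(i+1,j+1)$ belongs to~$D$. For partitions $\nu$ and~$\al$, let
$\ED(\nu/\al)$ be the set of all $D\subseteq\nu$ that can be reached from $\al$ by
excited moves. These are the \emph{excited diagrams}, and
$\xi(\nu/\al):=|\ED(\nu/\al)|$.

Squares only travel southeast. Hence, if the final diagram lies in~$\nu$, then so
do $\al$ and the $2\times2$ block of every move. In particular, our definition
agrees with the one in~\cite{MPP3}, and $\ED(\nu/\al)$ is empty unless
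$\al\subseteq\nu$.

For each $\nu\subseteq\la$, define a function on the set of all partitions by
$$
Z_\nu(\al)\,:=\,\sum_{D\in\ED(\nu/\al)}H(D).
$$

\begin{lemma}\label{l:corner}
Let $c$ be a corner of $\nu\subseteq\la$ lying on diagonal~$d$, and let
$\si=\nu\setminus\{c\}$. Then, for every partition~$\al$,
$$
Z_\nu(\al)\,=\,Z_\si(\al)+h(c)\,Z_\si(\al^{-d}).
$$
\end{lemma}

\begin{proof}
The diagrams in $\ED(\nu/\al)$ that avoid $c$ form $\ED(\si/\al)$. It remains to
show that a set $D\ni c$ belongs to $\ED(\nu/\al)$ if and only if $\al^{-d}$ exists
and $D\setminus\{c\}\in\ED(\si/\al^{-d})$.

Let $D\in\ED(\nu/\al)$, and let $v$ be the square of $\al$ that ends up at~$c$.
Suppose $\al$ has a square $v'$ immediately to the right of or below~$v$. Then $v'$
blocks $v$ whenever the two have made equally many moves. So $v'$ makes at least as
many moves as $v$ and ends up outside~$\nu$, which is impossible. Thus $v$ is a
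corner of~$\al$. Erasing $v$ leaves the moves of all other squares legal, so
$D\setminus\{c\}\in\ED(\si/\al^{-d})$.

Conversely, let $D\setminus\{c\}\in\ED(\si/\al^{-d})$, and let $v$ be the corner of
$\al$ on diagonal~$d$. Since $\al^{-d}\subseteq\si$ does not contain~$c$, the square
$c$ is equal to $v$ or lies further down the diagonal. First slide $v$ to~$c$;
nothing blocks it, as $v$ is a corner. Then perform the moves leading from
$\al^{-d}$ to $D\setminus\{c\}$. They take place inside~$\si$, so $c$ does not
obstruct them.
\end{proof}

\section{The hook bounds}\label{s:proof}

\subsection{Adding and removing a square}\label{ss:comm}
Define linear operators on functions $G$ of a partition by
$$
(UG)(\al):=\sum_{p\in\mathbb Z}G(\al^{+p}),\qquad (S_dG)(\al):=G(\al^{-d}).
$$
Put $\ve_d(\al):=[\al^{+d}\text{ exists}]-[\al^{-d}\text{ exists}]$, where the
brackets denote indicators. Products of functions are pointwise.

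\begin{lemma}\label{l:comm}
For every function $G$, we have $US_dG=S_dUG+\ve_d\,G$.
\end{lemma}

\begin{proof}
We must compare $\sum_pG\bigl((\al^{+p})^{-d}\bigr)$ with
$\sum_pG\bigl((\al^{-d})^{+p}\bigr)$. Let $p\ne d$. If a partition $\be$ arises from
$\al$ by adding a square on diagonal $p$ and removing one on diagonal~$d$, then the
two steps can be made in either order, because $\al\cup\be$ and $\al\cap\be$ are
partitions. So the terms with $p\ne d$ agree. The terms with $p=d$ differ by
$\ve_d(\al)\,G(\al)$.
\end{proof}

\subsection{Labeling the boundary}\label{ss:labels}
The boundary of a partition~$\al$, extended along the two axes, is a path from
southwest to northeast with one vertical step in every row and one horizontal step
in every column. Number its steps by consecutive integers so that the step in
row~$i$ has number $\al_i-i$. The step in column~$j$ then has number $j-1-\al'_j$.
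Adding or removing a square on diagonal $d$ interchanges steps $d-1$ and~$d$. One can
add when these steps are vertical and horizontal, in this order, and remove when
they are horizontal and vertical. Therefore
\begin{equation}\label{eq:eps}
\ve_d(\al)\,=\,[\text{step $d-1$ of $\al$ is vertical}]
-[\text{step $d$ of $\al$ is vertical}].
\end{equation}

Give row $i$ the \emph{label} $a_i:=\la_i-i$ and column $j$ the label
$b_j:=j-1-\la'_j$, so that
$$
h(i,j)\,=\,a_i-b_j .
$$
For $\nu\subseteq\la$ and $t\in\mathbb Z$, let $z_\nu(t)$ be the label of the row or
column to which step $t$ of $\nu$ belongs. For any partition~$\al$, set
$$
w_\nu(\al)\,:=\,\sum_{i\ge1}\bigl(a_i-z_\nu(\al_i-i)\bigr).
$$
The $i$-th term vanishes when $\al_i=\nu_i$, so the sum is finite and
$w_\nu(\nu)=0$. Also $z_\la(t)=t$, so
\begin{equation}\label{eq:wla}
w_\la(\al)\,=\,|\la|-|\al|.
\end{equation}

\begin{lemma}\label{l:weights}
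Let $\nu,\si,c,d$ be as in Lemma~\ref{l:corner}. Then

\smallskip
{\rm(a)} \ $w_\nu=w_\si+h(c)\,\ve_d$;

{\rm(b)} \ $w_\nu(\al)=w_\si(\al^{-d})$ whenever $\al^{-d}$ exists.
\end{lemma}

\begin{proof}
Let $c=(i,j)$. The functions $z_\si$ and $z_\nu$ agree except that
$$
z_\si(d-1)=z_\nu(d)=a_i,\qquad z_\si(d)=z_\nu(d-1)=b_j.
$$
Thus $z_\si-z_\nu$ equals $h(c)$ at $d-1$, equals $-h(c)$ at~$d$, and vanishes
elsewhere. Summing over the vertical steps of $\al$ and using~\eqref{eq:eps}
gives~(a). For~(b), passing from $\al$ to $\al^{-d}$ moves one vertical step from
$d$ to $d-1$, and $z_\nu(d)=z_\si(d-1)$. The other vertical steps are at neither
of these two places, so the two sums agree term by term.
\end{proof}

\subsection{The Chevalley recursion}\label{ss:chev}

\begin{proposition}\label{p:chev}
For every $\nu\subseteq\la$, we have $UZ_\nu=w_\nu\,Z_\nu$.
\end{proposition}

\begin{proof}
Use induction on $|\nu|$. The function $Z_\emp$ is the indicator of~$\emp$ and
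$w_\emp(\emp)=0$, so both sides vanish when $\nu=\emp$. Otherwise choose a corner
$c$ of~$\nu$, keep the notation of Lemma~\ref{l:corner}, and write $x=h(c)$. That
lemma says $Z_\nu=Z_\si+x\,S_dZ_\si$. Hence
\begin{align*}
UZ_\nu\,&=\,UZ_\si+x\,\ve_d\,Z_\si+x\,S_dUZ_\si
&&\text{by Lemma~\ref{l:comm},}\\
&=\,(w_\si+x\,\ve_d)\,Z_\si+x\,S_d(w_\si Z_\si)
&&\text{by induction,}\\
&=\,w_\nu\,Z_\si+x\,w_\nu\,S_dZ_\si\,=\,w_\nu\,Z_\nu
&&\text{by Lemma~\ref{l:weights}.}\qedhere
\end{align*}
\end{proof}

\begin{example}
Let $\nu=\la=(2,2)$ and $c=(2,2)$, so that $\si=(2,1)$, $d=0$ and $h(c)=1$.
The last step of the induction relates the following functions:
$$
\begin{array}{c|cccccc}
\al & \emp & (1) & (2) & (1,1) & (2,1) & (2,2)\\ \hline
Z_\si & 1 & 3 & 6 & 6 & 12 & 0\\
w_\si & 3 & 4 & 2 & 2 & 0 & 1\\
\ve_0 & 1 & -1 & 0 & 0 & 1 & -1\\
Z_\la & 1 & 4 & 6 & 6 & 12 & 12\\
w_\la & 4 & 3 & 2 & 2 & 1 & 0
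\end{array}
$$
At $\al=(1)$, the proposition reads $6+6=4\cdot3$ for $\si$, and $6+6=3\cdot4$
for~$\la$.
\end{example}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:main}
Let $\mu\subseteq\la$ and $n=|\la/\mu|$. Recall that $Z_\la$ vanishes on partitions
not contained in~$\la$. By~\eqref{eq:wla}, Proposition~\ref{p:chev} for $\nu=\la$
gives
$$
n\,Z_\la(\mu)\,=\,\sum_\be Z_\la(\be),
$$
where $\be\subseteq\la$ ranges over the partitions obtained by adding a square
to~$\mu$. For $n\ge1$, sorting tableaux by the position of the entry~$1$ gives
$f^{\la/\mu}=\sum_\be f^{\la/\be}$, with the same range of summation. Since
$Z_\la(\la)=H(\la)$, induction on $n$ yields
\begin{equation}\label{eq:naruse}
f^{\la/\mu}\,=\,n!\;\frac{Z_\la(\mu)}{H(\la)}\,,
\end{equation}
which is Naruse's formula.

We finish as in~\cite{MPP3}. Dividing~\eqref{eq:naruse} by
$F(\la/\mu)=n!\,H(\mu)/H(\la)$, we get
$$
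\frac{f^{\la/\mu}}{F(\la/\mu)}\,=\,\sum_{D\in\ED(\la/\mu)}\frac{H(D)}{H(\mu)}\,.
$$
The term $D=\mu$ equals~$1$. Each of the $\xi(\la/\mu)$ terms lies in $(0,1]$,
because $h(i+1,j+1)<h(i,j)$. This proves~\eqref{eq:main}. \qed

\section{Thick ribbons}\label{s:ribbons}

The upper bound of Theorem~\ref{t:ribbons} is obtained in~\cite{MPP3} by evaluating
$\xi(\ups_k)$ with Proctor's product formula for plane partitions. We avoid this
by using the familiar inequality
\begin{equation}\label{eq:glue}
f^\mu\,f^{\la/\mu}\,\le\,f^\la .
\end{equation}
Its left side counts the standard tableaux of shape $\la$ whose entries
$1,\ldots,|\mu|$ fill~$\mu$. Note that $f^\la$ and $f^\mu$ are given by the
hook-length formula, which is the case of~\eqref{eq:main} with empty inner shape.

\subsection{Hook products in a staircase}
For $1\le t\le m$, the staircase $\de_m$ has $m-t$ squares with $i+j=m-t+1$, and
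each has hook-length $2t-1$. For $1\le r\le m$, the logarithm of the product of the
hook-lengths over $t=1,\ldots,r$ is therefore
\begin{equation}\label{eq:L}
\begin{aligned}
L(m,r)\,&:=\,\sum_{t=1}^r(m-t)\log(2t-1)
\,=\,\int_0^r(m-s)\log(2s)\,ds+O(m\log m)\\
&\phantom{:}=\,\Bigl(mr-\frac{r^2}{2}\Bigr)\log(2r)-mr+\frac{r^2}{4}+O(m\log m).
\end{aligned}
\end{equation}
Here we used that the $t$-th term differs from the integral over $[t-1,t]$ by
$O(m/t+\log m)$.

\subsection{Proof of Theorem~\ref{t:ribbons}}
We have $n=\frac32k^2+O(k)$ and $\log k=\frac12\log(2n/3)+O(1/k)$.

The ribbon $\ups_k$ consists of the squares of $\de_{2k}$ with $t\le k$.
By~\eqref{eq:L}, we have $L(2k,k)=n\bigl(\log(2k)-\frac76\bigr)+O(k\log k)$.
The lower bound in~\eqref{eq:main} and Stirling's formula now give
\begin{align*}
\log f^{\ups_k}\,&\ge\,\log n!-L(2k,k)\\
&=\,\frac12\,n\log n+\Bigl(\frac16-\frac32\log2+\frac12\log3\Bigr)n+O(k\log k).
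\end{align*}

For the upper bound, the hook-length formula and~\eqref{eq:L} give
$$
\log f^{\de_m}\,=\,\log\binom m2!-L(m,m)
\,=\,\frac{m^2}{2}\Bigl(\log\frac m4+\frac12\Bigr)+O(m\log m).
$$
Hence, by~\eqref{eq:glue},
\begin{align*}
\log f^{\ups_k}\,&\le\,\log f^{\de_{2k}}-\log f^{\de_k}
\,=\,\frac{3k^2}{2}\Bigl(\log k+\frac12-\frac23\log2\Bigr)+O(k\log k)\\
&=\,\frac12\,n\log n+\Bigl(\frac12-\frac16\log2-\frac12\log3\Bigr)n+O(k\log k).
\end{align*}
The last constant is $-0.1648\ldots$, which is smaller than the required
$\frac16-\frac72\log2+2\log3=-0.0621\ldots$ \qed

\begin{remark}
The better constant $-0.1648$ is not new. It is the upper bound in Pak's
survey~\cite{Pak}, where the lower bound is also raised to $-0.2368$;
see~\cite[\S1.3]{MPT}. Morales, Pak and Tassy~\cite{MPT} proved that the quantity
bounded in Theorem~\ref{t:ribbons} converges.
\end{remark}

\section{Final remarks}\label{s:fin}

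\subsection{}
The passage from the Chevalley recursion to a count of tableaux in~\S\ref{ss:main}
is standard; see \cite[Prop.~3.2]{MS}, \cite[\S3]{Kon} and~\cite[\S3]{PP}. The
recursion itself goes back to Kostant and Kumar~\cite{KK}, and appears for excited
diagrams in the work of Ikeda and Naruse~\cite{IN}. What we believe to be new is its
direct verification in Proposition~\ref{p:chev}.

The closest earlier proofs are those of Konvalinka~\cite{Kon} and of Panova and
Petrov~\cite{PP}, who also derive the recursion without Schubert calculus.
Konvalinka converts excited diagrams into bicolored tableaux and constructs a
bijection by repeated insertion. In their second proof, Panova and Petrov convert
excited diagrams into states of a six-vertex model and apply the Yang--Baxter
equation with a suitable $R$-matrix. Our proof shares with theirs the idea of
applying one local relation for every square of~$\la$. Here that relation is
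Lemma~\ref{l:comm}, and no change of model is needed.

\subsection{}
Each of our three lemmas has a classical source. Excited diagrams are due to Ikeda
and Naruse~\cite{IN} and to Kreiman~\cite{Kre}. Under the dictionary of~\cite{IN},
Lemma~\ref{l:corner} amounts to splitting off one letter in the subword formula of
Andersen, Jantzen and Soergel~\cite{AJS} and of Billey~\cite{Bil}. Products of
factors of the form $1+xS_d$ are familiar from the work of Fomin and
Stanley~\cite{FS} on the nilCoxeter algebra. Lemma~\ref{l:comm} is the
diagonal-by-diagonal form of the relation between up and down operators on Young's
lattice~\cite{Sta}, that is, a defining relation of $\mathfrak{sl}_\infty$ acting on
partitions. In Lemma~\ref{l:weights}, the map $z_\nu$ encodes the Grassmannian
permutation of~$\nu$, and the lemma records the effect of an adjacent transposition.

\subsection{}
The proof of Proposition~\ref{p:chev} uses the hook-lengths only through
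$h(i,j)=a_i-b_j$. It therefore remains valid when the labels $a_i$ and $b_j$ are
indeterminates. Taking $a_i=x_i$, $b_j=-y_j$ and $\nu=\la$ gives the polynomial
identity \cite[Thm.~1]{Kon}, which underlies the multivariate hook formulas
in~\cite{GKMK,PP}.

\end{document}
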